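# A short proof of the classification of hexagonal circular 3-webs with reducible polar curve of degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, checkable by hand, of Agafonov's classification of hexagonal circular 3-webs with reducible polar curve of degree three. It includes Shelekhov's theorem on three pencils. The fifteen types with a polar conic all come from one projective statement, proved by counting the zeros and poles of a rational 1-form on the projective line. No curvature is computed.

## 1. Introduction

### Notation

Put $z=x+iy$, $\rho=x^2+y^2$ and $V=\langle 1,x,y,\rho\rangle_{\mathbb R}$. A *circle* is the zero set of a nonzero element
$$2Xx+2Yy+Z(1-\rho)-U(1+\rho) \tag{1}$$
of $V$, and $[X:Y:Z:U]$ is its *polar point*. The Möbius group, reflections included, is the projective orthogonal group of $X^2+Y^2+Z^2-U^2$.

Positive vectors are real circles or straight lines. Null vectors are points: $|z-a|^2$ is the point $a$, and $1$ is $\infty$. Orthogonality of vectors means orthogonality of circles, or incidence when one vector is null.

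A *pencil* is a line in $\mathbb P(V)$, and a *net* is a plane $n^\perp$. Every pencil is equivalent to one of the following:

- the *elliptic* pencil $\langle x,y\rangle$, with vertices $0,\infty$;
- the *hyperbolic* pencil $\langle 1,\rho\rangle$, with vertices $0,\infty$;
- the *parabolic* pencil $\langle 1,y\rangle$, with vertex $\infty$.

A *circular 3-web* consists of three transverse foliations of a domain by arcs of circles. Its *polar curve* is the Zariski closure of the set of their polar points. The web is *hexagonal* if it is locally diffeomorphic to three families of parallel lines.

### The theorem

**Theorem.** *Suppose that the polar curve of a circular 3-web is reducible, of degree three, and not planar.*

**(A)** *If it consists of a line $L$ and a smooth conic $C$, the web is hexagonal if and only if it is Möbius equivalent to an entry of Table 1. Different types, and different values of $k$, give inequivalent webs.*

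**(B)** *If it consists of three lines, the web is hexagonal if and only if it is Möbius equivalent to an entry of Table 2.*

**Table 1.**

| Type | $L$ | Plane of $C$ | Equation of $C$ | Range |
|---|---|---|---|---|
| 1 | $\langle1,\rho\rangle$ | $U=0$ | $X^2+Y^2=kXZ$ | $k>0$ |
| 2 | $\langle1,\rho\rangle$ | $U=0$ | $X^2+Y^2=kZ^2$ | $k>0$ |
| 3 | $\langle1,\rho\rangle$ | $Z=0$ | $X^2+Y^2=kXU$ | $k>1$ |
| 4 | $\langle1,\rho\rangle$ | $Z=0$ | $X^2+Y^2=kU^2$ | $k>1$ |
| 5 | $\langle x,y\rangle$ | $X=0$ | $Y^2=k(U^2-Z^2)$ | $k\notin[0,1]$ |
| 6 | $\langle x,y\rangle$ | $X=0$ | $Z^2-U^2=kYU$ | $k>0$ |
| 7 | $\langle x,y\rangle$ | $X=0$ | $Z^2-U^2=kYZ$ | $k>0$ |
| 8 | $\langle1,y\rangle$ | $Y=0$ | $X^2=U(U+Z)$ | |
| 9 | $\langle1,y\rangle$ | $Y=0$ | $X^2=2U(U+Z)$ | |
| 10 | $\langle x,1+\rho\rangle$ | $Z=-U$ | $kX^2+(k-1)Y^2=U^2$ | $k>0,\ k\ne1$ |
| 11 | $\langle x,1+\rho\rangle$ | $Z=-U$ | $Y^2+XU=kY(X-U)$ | $k\ge0$ |
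| 12 | $\langle1,\rho\rangle$ | $Z=-U$ | $X^2+Y^2=2YU$ | |
| 13 | $\langle1,\rho\rangle$ | $Z=-U$ | $X^2+Y^2=U^2$ | |
| 14 | $\langle y,1-\rho\rangle$ | $Z=-U$ | $kX^2+(k-1)Y^2=U^2$ | $k>0,\ k\ne1$ |
| 15 | $\langle y,\rho\rangle$ | $Z=-U$ | $X^2+Y^2=U^2$ | |

**Table 2.** The three pencils consist of the level sets of $u,v,t$. In P3, P4, P5 we take $\kappa=1,-1,0$ respectively, and in P10 the angle $\theta$ is arbitrary.

| Type | $u$ | $v$ | $t$ | Relation |
|---|---|---|---|---|
| P1 | $\frac{2x}{1+\rho}$ | $\frac{2y}{1+\rho}$ | $\frac{1-\rho}{1+\rho}$ | $u^2+v^2+t^2=1$ |
| P2 | $\frac{2x}{1-\rho}$ | $\frac{2y}{1-\rho}$ | $\frac{1+\rho}{1-\rho}$ | $u^2+v^2+1=t^2$ |
| P3–P5 | $x/y$ | $\rho$ | $(1+\kappa\rho)/y$ | $t^2=(1+u^2)(1+\kappa v)^2/v$ |
| P6 | $x$ | $y$ | $\rho$ | $t=u^2+v^2$ |
| P7 | $\arg z$ | $\arg(z-1)$ | $\lvert1-1/z\rvert$ | $t=\sin u/\sin v$ |
| P8 | $\arg z$ | $\arg(z-1)$ | $\arg(1-1/z)$ | $t=v-u$ |
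| P9 | $\arg z$ | $x$ | $\lvert1-1/z\rvert$ | $t^2-1=(1-2v)v^{-2}\cos^2u$ |
| P10 | $\arg z$ | $y$ | $\operatorname{Im}(e^{i\theta}/z)$ | $vt=\sin u\,\sin(\theta-u)$ |

Table 1 is the list of [1, §5], with the same numbering. The constant $c$ in the conic equations there is related to $k$ as follows:

- $k=4c$ in types 1 (after $X\mapsto -X$) and 3, and $k=4/c^2$ in types 2 and 4;
- $k=c$ in types 5 and 11, and $k=2c$ in types 6 and 7;
- $k=1/c$ in type 10, and $k=-c$ in type 14.

Our representative of type 9 differs by a dilation. Table 2 lists the webs of [1, Figures 1–4] in order.

### Previous results

Blaschke and Bol [4] asked for all hexagonal circular 3-webs. The case of a planar polar curve reduces to the Graf–Sauer theorem on webs of lines, by work of Volk and Strubecker (see [1, 7]).

The webs of Table 2 are due to Blaschke, Wunderlich, Balabanova, Erdoğan and Lazareva; see [1] for the history. Completeness of that list is due to Shelekhov [8]; see also [6], his 21-page simplification [9], and [1, §4].

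Part (A) is due to Agafonov [1]. Wunderlich's construction from one-parameter groups gives types 2, 4, 5, 9 and 13, and Nilov [7] found webs of types 6, 10, 11 and 15. Twisted cubics are treated in [2].

The proof of (A) in [1] has seven cases. It finds auxiliary loci of contact points by elimination, decides when five families of cubics factor, and rejects further candidates by computing their curvature. Hexagonality of the remaining webs is checked with a long curvature formula.

### What is new

The classification is known; the new contribution is the proof.

- Proposition 3 determines when the tangents to a conic and a pencil of conics form a hexagonal web. It gives necessity and sufficiency in (A) together, and replaces all the computations just mentioned.
- For (B), we encode pencils by quadratic polynomials and sort triples by their incidences. This replaces the elimination in Plücker coordinates and the run through combinations of pencil types in [1].

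Lemma 1 is Shelekhov's observation [8], made precise in [1, Lemma 2.2]. Lemmas 2 and 4 also have counterparts in [1]. All three are proved here. The additive–multiplicative alternative behind Proposition 3 is familiar from Elekes and Rónyai [5]. We do not treat the separate classification of webs with a continuous symmetry in [1, §6].

## 2. Two local lemmas

The only fact we quote from web geometry is the classical curvature criterion [3, 4]. A web is hexagonal if and only if its curvature 2-form vanishes. This form does not depend on the numbering of the foliations. For the web $du=0$, $dv=0$, $du=R\,dv$, it equals $(\log R)_{uv}\,du\wedge dv$ up to sign. So this web is hexagonal if and only if
$$R(u,v)=a(u)\,b(v). \tag{2}$$

We complexify by treating $z$ and $w=\bar z$ as independent coordinates on $\mathbb P^1\times\mathbb P^1$. A non-null complex circle is the graph of a Möbius map $w=m(z)$. A null one is a pair of lines $z=\text{const}$, $w=\text{const}$.

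Our webs are algebraic, so their curvature is a rational form. Hexagonality on a real domain is therefore equivalent to hexagonality at general complex points.

**Lemma 1.** *Let the foliations of a hexagonal web be holomorphic and nonsingular near a general point of an irreducible curve $\Gamma$. Suppose that the first two are tangent to each other along $\Gamma$. Then $\Gamma$ is a common leaf of the first two, or it is a leaf of the third, or all three are tangent along $\Gamma$.*

*Proof.* Suppose the last alternative fails. Take first integrals $u,v$ of the first and third foliations as coordinates near a general point of $\Gamma$. The second foliation is $du=R\,dv$, where $R\not\equiv0$ is holomorphic and vanishes on $\Gamma$. Choose a nearby point with $R(u_0,v_0)\neq0$. By (2) and the identity theorem,
$$R(u,v)R(u_0,v_0)=R(u,v_0)R(u_0,v).$$
Hence $u$ or $v$ is constant on $\Gamma$. ∎

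**Lemma 2.** *Let the polar curve of a hexagonal web consist of a conic $C\subset n^\perp$, smooth or a pair of lines, and a line $L\not\subset n^\perp$. Then $n$ is null or $n\in L$.*

*Proof.* Suppose $n$ is not null, and let $\Gamma$ be the complex circle $n=0$. Its points are the null vectors of $n^\perp$. They form a smooth conic, which differs from $C$ because $C$ contains real circles. The circles of $n^\perp$ through a point $e\in\Gamma$ form the tangent line to this conic at $e$. For general $e$, that line meets $C$ in two distinct non-null points. So the two foliations defined by $C$ are holomorphic and nonsingular near $e$.

Both foliations cross $\Gamma$ orthogonally. They are therefore tangent to each other along $\Gamma$, and $\Gamma$ is not their leaf. By Lemma 1, either $n\in L$, or infinitely many circles of $L$ are orthogonal to $\Gamma$. The latter would give $L\subset n^\perp$. ∎

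## 3. Tangents to a conic and a pencil of conics

**Proposition 3.** *Let $K\subset\mathbb P^2(\mathbb C)$ be a smooth conic, and let $\mathcal P$ be a pencil of conics with smooth general member. The 3-web formed by $\mathcal P$ and the tangents to $K$ is hexagonal if and only if one of the following holds.*

**(I)** *$\mathcal P$ contains $K$ and a double line.*

**(II)** *Two members of $\mathcal P$ consist of tangents to $K$. A tangent counted twice is allowed.*

**(III)** *One member is a pair of distinct tangents to $K$, and all members pass through their common point and their two points of contact.*

**(IV)** *In some affine chart, $K$ is $2\eta=\xi^2$ and $\mathcal P$ is $\eta-\xi^2=\mathrm{const}$.*

*Proof.* Write $K$ as $2\eta=\xi^2$. The map
$$\sigma(s,t)=(\xi,\eta)=(s+t,\,2st)$$
is a double cover $\mathbb P^1\times\mathbb P^1\to\mathbb P^2$ branched along $K$, since $\xi^2-2\eta=(s-t)^2$. The tangents to $K$ pull back to the curves $(s-a)(t-a)=0$. We may apply any Möbius map to $s$ and $t$ simultaneously, since this is a projective change of chart preserving $K$.

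Let $F(s,t)$ be the ratio of the equations of two members of $\mathcal P$. It is symmetric and has degree at most two in each variable. The web is given by the level sets of $s$, $t$ and $F$.

*Sufficiency.* In (I), move the intersection of the line with $K$ to $s=\infty$ or to $s=0,\infty$. Then $F$ is $(s-t)^2$ or $(s-t)^2/(s+t)^2$, a function of $s-t$ or of $s/t$.

In (II), the ratio of the two given members has the form $F=\phi(s)\phi(t)$.

In (III), put the points of contact at $s=0,\infty$. The pair of tangents is then $\eta=0$ together with the line at infinity. The conics through the three points are spanned by $\xi\eta,\xi,\eta$. Dividing by $\eta$ gives
$$F=a(s+t)+b(1/s+1/t)+\text{const}. \tag{3}$$

In (IV), $F=\xi^2-\eta=s^2+t^2$. So the web is hexagonal in all four cases.

*Necessity.* Assume that the web is hexagonal and that (I) fails.

**Step 1: the general fibre of $F$ is irreducible.** It suffices to show that a general member $E$ of $\mathcal P$ meets $K$ somewhere with odd multiplicity. The two sheets of $\sigma^{-1}(E)\to E$ are then interchanged around that point.

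If $K\notin\mathcal P$, then $F|_K$ is nonconstant and takes a general value with multiplicity one. If $K\in\mathcal P$, all other members cut the same divisor of degree four on $K$. Were this divisor even, it would be cut by a double line. That double line would lie in $\mathcal P$, giving (I).

**Step 2: a 1-form without zeros.** By (2), the rational function $F_s/F_t$ is a product of rational functions of $s$ and of $t$. So there are nonzero rational functions $f,g,H$ with
$$\omega:=f(s)\,ds+g(t)\,dt=H\,dF.$$
Since $\omega$ is closed, $dH\wedge dF=0$. By Step 1, $H$ is constant on the general fibre of $F$, so $H=h(F)$ with $h$ rational. Thus $\omega=F^*\beta$ for the rational 1-form $\beta=h(u)\,du$ on $\mathbb P^1$.

If $\beta$ had a zero, $\omega$ would vanish along the corresponding fibre. But $\omega$ vanishes only at the finitely many points where $f\,ds$ and $g\,dt$ both vanish. Hence $\beta$ has no zeros. Its divisor has degree $-2$, so it has two simple poles or one double pole. After a change of basis in $\mathcal P$ and a rescaling of $\omega$,
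$$\omega=dF/F\qquad\text{or}\qquad\omega=dF.$$

**Step 3: the two cases.** If $\omega=dF/F$, every component of the fibres $F=0$ and $F=\infty$ is a pole of $\omega$. It is therefore a line $s=\text{const}$ or $t=\text{const}$. This is (II).

If $\omega=dF$, then $F_{st}=0$, and symmetry gives $F=\phi(s)+\phi(t)$ with $\deg\phi\le2$. Degree one is impossible: we could take $\phi=s$, so that $F=\xi$ and the general member would not be smooth.

Move the poles of $\phi$ to $0,\infty$, or its double pole to $\infty$. In the first case $F$ has the form (3), which is (III). In the second, a translation gives $\phi=as^2+\text{const}$, which is (IV). ∎

## 4. Proof of (A)

### Reduction to Proposition 3

Let $N=n^\perp$ be the plane of $C$, so that $L\not\subset N$. By Lemma 2, we need only consider the cases where $n\in L$ or $n$ is null.

If $n\in L$, put $L$ in normal form.

- For $L=\langle1,\rho\rangle$, a dilation and possibly an inversion give $n=1-\kappa\rho$ with $\kappa\in\{-1,0,1\}$.
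- For $L=\langle x,y\rangle$, a rotation gives $n=x$.
- For $L=\langle1,y\rangle$, the condition $L\not\subset N$ excludes $n=1$, and a translation gives $n=y$.

If $n\notin L$, then $n$ is null and we take $n=1$. The point $\infty$ is not a vertex of $L$, since otherwise $n\in L$ or $L\subset N$. A similarity moves the vertices to $\pm1$ or, in the parabolic case, makes $L=\langle y,\rho\rangle$.

A basis of $N$ defines a dominant rational map to $\mathbb P^2$, written $(\xi,\eta)$ below. It sends the circles of $N$ to lines, and those of $C$ to the tangents of the real smooth conic $K$ dual to $C$. As the table shows, it sends $L$ to a pencil of conics $\mathcal P$. We write $\ell$ for the line at infinity.

| | $L$ | $N$ | $(\xi,\eta)$ | $\mathcal P$ | Singular members |
|---|---|---|---|---|---|
| (a) | $\langle1,\rho\rangle$ | $\langle x,y,1+\kappa\rho\rangle$ | $\frac{(2x,\,2y)}{1+\kappa\rho}$ | $\xi^2+\eta^2=\text{const}$ | $\ell^2,\ \xi^2+\eta^2$ |
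| (b) | $\langle x,y\rangle$ | $\langle1,y,\rho\rangle$ | $(1/y,\rho/y)$ | $\xi\eta=\text{const}$ | $\ell^2,\ \xi\eta$ |
| (c) | $\langle1,y\rangle$ | $\langle1,x,\rho\rangle$ | $(x,\rho)$ | $\eta-\xi^2=\text{const}$ | $\ell^2$ |
| (d) | $\langle x,1+\rho\rangle$ | $\langle1,x,y\rangle$ | $(x,y)$ | $L$ | $x\ell,\ (z\pm1)(w\pm1)$ |
| (e) | $\langle y,1-\rho\rangle$ | $\langle1,x,y\rangle$ | $(x,y)$ | $L$ | $y\ell,\ (z\pm1)(w\mp1)$ |
| (f) | $\langle y,\rho\rangle$ | $\langle1,x,y\rangle$ | $(x,y)$ | $L$ | $y\ell,\ zw$ |

The web is hexagonal exactly when $(K,\mathcal P)$ satisfies one of (I)–(IV). The last column shows where each can occur.

- (I) needs a double line, so it occurs only in (a), (b), (c).
- (II) needs two singular members, which excludes (c).
- (III) needs a base point at the node of a line pair. This happens only for $zw$ in (f).
- (IV) needs a pencil with a single singular member, so it occurs only in (c).

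### Reading off the conics

The conic $K$ touches a line exactly when $C$ passes through the corresponding point.

**(a)** The circle (1) becomes the line $X\xi+Y\eta=W$, where $W=U-Z$. Condition (I) gives $X^2+Y^2=kW^2$.

Condition (II) says that $C$ contains $[X:Y:W]=[0:0:1]$ and $[1:\pm i:0]$. So $C$ is $X^2+Y^2=(aX+bY)W$, and a rotation puts $(a,b)$ in any desired direction.

For $\kappa=-1$ we get types 2 and 1. For $\kappa=1$ we get types 4 and 3. For $\kappa=0$ a dilation normalizes the constant, and we get types 13 and 12.

**(b)** The circle (1) becomes $(U-Z)\xi+(U+Z)\eta=2Y$. In (I), $K$ is $\xi\eta=k$, which gives type 5.

In (II), $K$ touches $\ell$ and both axes, so $C$ is
$$Z^2-U^2=Y\bigl(a(U+Z)+b(U-Z)\bigr),\qquad ab\neq0. \tag{4}$$
A dilation multiplies $U\pm Z$ by $\lambda^{\pm1}$. Together with $y\mapsto-y$, it gives $a=\pm b>0$. These are types 6 and 7.

**(c)** In (I), $K$ is $\eta-\xi^2=k$.

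The charts in which $\mathcal P$ has the given form differ by $\xi\mapsto a\xi+b$, $\ \eta-\xi^2\mapsto a^2(\eta-\xi^2)+c$. So (IV) says that $K$ is $2(\eta-\xi^2)+(\xi-\xi_0)^2=2k$. A translation in $x$ makes $\xi_0=0$.

The tangents to these two conics are the images of the circles
$$(x-s)^2+y^2=k\qquad\text{and}\qquad(x-s)^2+y^2=k-s^2 .$$
Real circles require $k>0$, and a dilation makes $k=1$. These are types 9 and 8.

In the remaining rows, the circle (1) is the line $Xx+Yy=U$.

**(d), (e)** Only (II) can hold. If neither of the two members contains $\ell$, then $K$ touches the four lines $z=\pm1$, $w=\pm1$. So $C$ contains the four points $[X:Y:U]=[1:\pm i:\pm1]$. This gives types 10 and 14.

Suppose that one of the members contains $\ell$. In (e), the other two singular members are complex conjugate. The real conic $K$ would then touch the three concurrent lines $\ell$, $z=1$, $z=-1$, which is impossible.

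In (d), after a reflection the two members are $x\ell$ and $(z-1)(w-1)$. So $C$ contains $[1:0:0]$, $[0:0:1]$ and $[1:\pm i:1]$. This gives type 11, and $y\mapsto-y$ makes $k\ge0$.

**(f)** Condition (II) would require three concurrent tangents $y=0$, $z=0$, $w=0$. Condition (III) says that $K$ touches $z=0$ and $w=0$ at the two base points on $\ell$. So $K$ is a circle centred at $0$, and a dilation gives type 15.

Apart from the normalized signs, the ranges in Table 1 say exactly that $C$ is smooth and contains real circles. Since Proposition 3 is an equivalence, this proves both directions of (A).

### Inequivalence

The rows (a)–(f) and the values of $\kappa$ are distinguished by the type of $L$, the sign of the quadratic form on $n$, and whether $n\in L$. Within a row, (I) is singled out by $K\in\mathcal P$, and type 11 by $n\in C$.

It remains to compare parameters under the stabilizer of $(L,n)$.

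- In (a) with $\kappa=\pm1$, it is generated by rotations of $(X,Y)$ and sign changes of the coordinates.
- In (b), it is generated by dilations and sign changes. These preserve $k$ in type 5, and $ab=\pm k^2/4$ in (4).
- In (d) and (e), it consists of the sign changes of $X$ and $Y$.

None of these maps identifies two entries of Table 1. ∎

## 5. Proof of (B)

Each relation in Table 2 has the form $A(u)+B(v)+C(t)=0$, after taking logarithms where necessary. So these webs are hexagonal.

Conversely, let three non-coplanar pencils $L_1,L_2,L_3$ form a hexagonal web.

### Pencils as quadratic polynomials

To a pencil $\langle f,g\rangle$ attach
$$p=2i(fg_w-gf_w)=if^2\operatorname{grad}(g/f),$$
defined up to a real factor. The circles of the pencil are the trajectories of $\dot z=p$. The map $f\wedge g\mapsto p$ sends
$$1\wedge x,\quad 1\wedge y,\quad 1\wedge\rho,\quad x\wedge y,\quad x\wedge\rho,\quad y\wedge\rho$$
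to $i,\ -1,\ 2iz,\ -z,\ iz^2,\ z^2$ respectively. It thus identifies $\Lambda^2V$ with the complex polynomials $az^2+bz+c$. The Plücker relation becomes $\operatorname{Im}(b^2-4ac)=0$. The zeros of the vector field $p\,\partial_z$ on the sphere are the vertices of the pencil.

Let $p_j$ correspond to $L_j$, and suppose that $L_1,L_2$ are skew. By the Plücker relation, the binary quadratic form
$$\Delta(\lambda_1,\lambda_2)=\operatorname{disc}(\lambda_1p_1+\lambda_2p_2)$$
has real outer coefficients and a non-real middle coefficient. In particular,
$$p_3\notin\mathbb Rp_1+\mathbb Rp_2. \tag{5}$$

If $r=p_2/p_1$ is nonconstant, the two pencils are tangent along the curve $T$ given by $r(z)=\bar r(w)$, where the bar conjugates coefficients. This curve is reduced and has no component $z=\text{const}$ or $w=\text{const}$. Since the pencils have no common circle, Lemma 1 gives:

$(*)$ *Each component of $T$ is a complex circle of $L_3$, or all three pencils are tangent along it.*

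**Lemma 4.** *Let $L_1,L_2$ be skew.*

1. *If they have no common vertex, the web is of type P10.*
2. *If they have a common vertex, one is elliptic and the other is hyperbolic.*
3. *If $L_1=\langle x,y\rangle$ and $L_2$ is hyperbolic with vertices $0$ and $a>0$, then $x-a\in L_3$.*

*Proof.* (1) Here $\deg r=2$, and $T$ is cut out by the form $p_1\bar p_2-p_2\bar p_1$ of bidegree $(2,2)$.

Suppose that all three pencils were tangent along all of $T$. Then
$$p_1\bar p_3-p_3\bar p_1=\lambda(p_1\bar p_2-p_2\bar p_1)$$
for a constant $\lambda$, which is real because both forms are purely imaginary on the real plane. So $(p_3-\lambda p_2)/p_1$ is real-valued and meromorphic, hence constant. This contradicts (5).

By $(*)$, the curve $T$ therefore contains a circle $w=m(z)$. Then $r=\bar r\circ m$, so $r$ and $\bar r$ have the same two critical values. These correspond to the zeros of $\Delta$ and of $\bar\Delta$, so $\Delta$ is proportional to a real form. Its middle coefficient is not real, so its real outer coefficients vanish. Thus both pencils are parabolic.

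Put the vertices at $\infty$ and $0$, and rotate so that $p_1=\mu$ and $p_2=\mu z^2$. Skewness means $\mu^2\notin\mathbb R$, and $T$ consists of the two coordinate axes. Write $p_3=az^2+bz+c$. Applying $(*)$ on each axis gives
$$a,b,c\in\mathbb R\alpha,\qquad a,ib,c\in\mathbb R\beta,\qquad\text{with }\alpha\in\{1,\mu\},\ \beta\in\{i,\mu\}.$$
If $\alpha=\beta=\mu$, then $b=0$ and (5) fails. Otherwise $\mathbb R\alpha\ne\mathbb R\beta$, so $a=c=0$. Then $b\neq0$ forces $\alpha=1$ and $\beta=i$. Hence $L_3=\langle x,y\rangle$, and the web is P10.

(2) Put the common vertex at $\infty$. Two non-hyperbolic pencils then lie in the net $\langle1,x,y\rangle$, and two non-elliptic pencils both contain $1$. In either case they meet.

(3) Take $p_1=z$ and $p_2=iz(z-a)$, so that $T$ is the line $x=a$. Suppose that all three pencils are tangent along it, so that $p_3/z$ is real there. By reflection, a pole of $p_3/z$ at $0$ would force another at $2a$. So $p_3/z$ is a polynomial of degree at most one, and hence a real combination of $1$ and $i(z-a)$. This contradicts (5). Now $(*)$ gives $x-a\in L_3$. ∎

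### The enumeration

By Lemma 4, we may assume that every skew pair consists of an elliptic and a hyperbolic pencil with a common vertex.

**Case 1: some skew pair has exactly one common vertex.** Normalize it to $L_1=\langle x,y\rangle$ and $L_2=\langle\rho,2x-1\rangle$, the latter with vertices $0,1$. By Lemma 4(3), $x-1\in L_3$.

If $L_3$ were skew to $L_1$, it would be hyperbolic with a vertex at $0$ or $\infty$. Its two vertices are mirror images in the line $x=1$, so they would be $0$ and $2$. Lemma 4(3) would then give $x-2\in L_2$, which is false.

So $L_3$ contains a line through $0$ as well as the line $x=1$. Either it consists of the vertical lines, which gives P9, or it consists of the lines through a point $b$ with $\operatorname{Re}b=1$.

In the latter case $L_3$ is skew to $L_2$, whose only straight line is $x=\frac12$. So these two pencils share a vertex, and $b=1$. This gives P7.

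**Case 2: there is a skew pair, and every skew pair has both vertices in common.** Normalize $L_1=\langle x,y\rangle$ and $L_2=\langle1,\rho\rangle$. These are the only pencils with vertices $0,\infty$, so $L_3$ meets both. A rotation, a dilation and possibly an inversion give $L_3=\langle y,1+\kappa\rho\rangle$ with $\kappa\in\{1,-1,0\}$. These are P3–P5.

**Case 3: the three lines meet pairwise.** Being non-coplanar, they pass through one point. For $\{i,j,k\}=\{1,2,3\}$, write $L_i+L_j=n_k^\perp$. The vectors $n_1,n_2,n_3$ are independent, and $L_k=\langle n_i,n_j\rangle^\perp$.

By Lemma 2, each $n_k$ is null or orthogonal to the other two. We sort by the number of null vectors.

- *Three.* They are three points, which we move to $0,1,\infty$. This gives P8.
- *Two.* We have two points and a circle through both, so we may take $1,\rho,x$. This gives P10 with $\theta=0$.
- *One.* We have a point and two orthogonal circles through it, so we may take $1,x,y$. This gives P6.
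- *None.* The vectors are part of an orthogonal basis of $V$. According to their signs, we may take $x,y,1-\rho$ or $x,y,1+\rho$. These give P1 and P2.

This completes the proof of the theorem. ∎

## References

1. S. I. Agafonov, *Hexagonal circular 3-webs with reducible polar curves of degree three*, SIGMA 21 (2025), 043; arXiv:2306.11707.
2. S. I. Agafonov, *Hexagonal 3-webs of circles with polar twisted cubic*, arXiv:2507.12139.
3. W. Blaschke, *Einführung in die Geometrie der Waben*, Birkhäuser, 1955.
4. W. Blaschke and G. Bol, *Geometrie der Gewebe*, Springer, 1938.
5. G. Elekes and L. Rónyai, *A combinatorial problem on polynomials and rational functions*, J. Combin. Theory Ser. A 89 (2000), 1–20.
6. V. B. Lazareva and A. M. Shelekhov, *On triangulations of the plane by pencils of conics*, Sb. Math. 198 (2007), 1637–1663.
7. F. K. Nilov, *On new constructions in the Blaschke–Bol problem*, Sb. Math. 205 (2014), 1650–1667; see also arXiv:1309.5029.
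8. A. M. Shelekhov, *Classification of regular three-webs formed by pencils of circles*, J. Math. Sci. 143 (2007), 3607–3629.
9. A. M. Shelekhov, *On triangulation of the plane by pencils of conics III*, Izv. Vyssh. Uchebn. Zaved. Mat. 2024, no. 1, 77–97.
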